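\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cm}{\overline{\mu}}
\numberwithin{equation}{section}

\begin{document}

\title{Complemented Brunn--Minkowski Inequalities for All Degrees of Homogeneity and for Non-Homogeneous Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
E.~Milman and Rotem proved that when $q\le 1$, every measure on $\R^n$ which is homogeneous of degree $1/q$ satisfies the complemented Brunn--Minkowski inequality
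\[
\mu(\R^n\setminus(\la A+(1-\la)B))\le\big(\la\,\mu(\R^n\setminus A)^q+(1-\la)\,\mu(\R^n\setminus B)^q\big)^{1/q}.
\]
We treat the remaining range $q>1$, where the answer is different. A locally finite homogeneous measure satisfies the inequality for all Borel sets in every convex cone if and only if it has a density on a linear subspace which is a power of the gauge of a convex body. For pseudo-cones in a single planar cone we find a weaker necessary and sufficient condition. We then dispense with homogeneity. For $q\le1$, a convexity condition along rays is shown to suffice, with a converse for $q=1$. Finally, we determine all smooth radial profiles $\varphi$, non-integrable at the origin and integrable at infinity, for which pairs of centered balls are extremal among all pairs of Borel sets and for all angular weights: they are those for which $-\varphi/\varphi'$ is positive and concave.
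\end{abstract}

\section{Introduction}

Inequalities of Brunn--Minkowski type bound from below the measure of a combination $\la A+(1-\la)B$. When the measure is infinite and the sets fill most of the space, it is the uncovered part that carries the information, and one asks for an upper bound on its measure instead. Such ``complemented'' inequalities were introduced for general measures by E.~Milman and Rotem \cite{MR}, who derived sharp isoperimetric inequalities from them. For Lebesgue measure and convex subsets of a cone, they belong to the theory of coconvex sets of Khovanski\u{\i}--Timorin \cite{KT} and Schneider \cite{S18}. Our aim is to find out how far they extend. We first fix some notation.

Given $\la\in(0,1)$, write $M_q(a,b):=(\la a^q+(1-\la)b^q)^{1/q}$, extended by continuity to $q\in\{0,\infty\}$ and to $ab=0$. For a Borel measure $\mu$ on $\R^n$, set
\[
\cm(A):=\mu(\R^n\setminus A).
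\]
Following \cite{MR}, $\mu$ is called \emph{$q$-complemented concave} ($q$-CC) if
\begin{equation}\label{eq:CBM}
\cm(\la A+(1-\la)B)\le M_q(\cm(A),\cm(B))
\end{equation}
for all $\la\in(0,1)$ and all Borel sets $A,B$ with $\cm(A),\cm(B)<\infty$. It is called \emph{$q$-homogeneous} if $\mu(tA)=t^{1/q}\mu(A)$ for all $t>0$. A density $w$ is called \emph{$p$-homogeneous} if $w(tx)=t^{1/p}w(x)$, in which case $w\,dx$ is $q$-homogeneous with $\frac1q=\frac1p+n$.

Sums of Borel sets are universally measurable, and measures are tacitly completed. Cones have their apex at the origin, and a closed convex cone is pointed if it contains no line. If $L$ is convex and $0\in L$, its gauge is $\norm{x}_L:=\inf\{t>0\,;\,x\in tL\}\in[0,\infty]$. The origin may lie on the boundary of $L$.

The result we set out to extend is:

\begin{thm}[Milman--Rotem {\cite[Theorem 4.3]{MR}}]\label{thm:MR}
If $q\le1$ and $q\ne0$, every $\sigma$-finite $q$-homogeneous measure on $\R^n$ is $q$-CC.
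\end{thm}

Restriction to a cone preserves homogeneity, so the theorem applies to $\mu|_\Sigma$ for every Borel cone $\Sigma$. This is the form in which the inequality is used for coconvex sets.

\subsection{Homogeneous Measures -- The Remaining Exponents}

Theorem \ref{thm:MR} leaves out $q>1$, that is, densities which are homogeneous of a degree between $-n$ and $-(n-1)$. This is exactly the range of Schneider's weighted theory of pseudo-cones \cite{S24}. The proof in \cite{MR} integrates a one-dimensional inequality over rays, and cannot be used here because $M_q$ is no longer concave. Our main result shows that the geometry of the density now matters, and says precisely how.

\begin{thm}\label{thm:main}
Let $1<q<\infty$, and let $\mu\neq0$ be a locally finite $q$-homogeneous measure on $\R^n$. The following are equivalent:
\begin{enumerate}
\item $\mu|_\Sigma$ is $q$-CC for every closed convex cone $\Sigma\subset\R^n$, including $\Sigma=\R^n$.
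\item For every pointed polyhedral cone $\Sigma$, of any dimension, $\mu|_\Sigma$ satisfies \eqref{eq:CBM} for convex polyhedra $A,B\subset\Sigma$.
\item There is a compact convex set $L\ni0$, spanning a subspace $F$ of dimension $k\ge1$, such that
\[
d\mu=\norm{x}_L^{\frac1q-k}\,d\mathrm{Leb}_F(x).
\]
\end{enumerate}
\end{thm}

For instance, \eqref{eq:CBM} holds with $q=1/(n-a)$ for the density $|x|^{-a}$ on any convex cone, when $n-1<a<n$. The inequality is sharp, since dilates of a convex set give equality. No regularity of $\mu$ is assumed: the existence of a density is part of the conclusion, as in Borell's characterization of convex measures \cite{Bo}. For densities, all exponents are now accounted for:

\begin{cor}\label{cor:all}
Let $w:\R^n\setminus\{0\}\to[0,\infty)$ be Borel and $p$-homogeneous, where $p\in(-\infty,\infty]\setminus\{0\}$, and let $\frac1q=\frac1p+n$. Then $w1_\Sigma\,dx$ is $q$-CC for every closed convex cone $\Sigma$ if and only if one of the following holds:
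\begin{enumerate}
\item $q\le1$ or $q=\infty$.
\item $1<q<\infty$, and for each closed convex cone $\Sigma$ with $w1_\Sigma\in L^1_{loc}(\R^n)$ there is a compact convex $L\ni0$ such that $w1_\Sigma=\norm{\cdot}_L^{1/p}$ almost everywhere.
\end{enumerate}
\end{cor}

The weighted inequality for pseudo-cones of Wang, Xu, Zhou and Zhu \cite[Theorem 3]{WXZZ} concerns $1/n\le q\le1$, and we are not aware of an earlier treatment of $1<q<\infty$. Our proof of sufficiency normalizes the sets by their maximal hyperplane sections. This idea goes back to Bonnesen (see \cite{BF}), and its functional form is due to Dancs and Uhrin \cite{DU}; see also \cite{CSY}. Necessity requires a different argument from Borell's, since small sets have complements of infinite measure and cannot be used to test \eqref{eq:CBM}.

\subsection{Homogeneous Measures -- A Single Cone}

One may ask what happens if only one cone is considered. Let $\Sigma$ be a pointed closed convex cone with interior points. A \emph{pseudo-cone} in $\Sigma$ is a non-empty closed convex set $A\subset\Sigma\setminus\{0\}$ with $A+\Sigma=A$. For these sets and for the weights of \cite{S24}, we have a complete answer in the plane.

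\begin{thm}\label{thm:plane}
Let $n=2$ and $1<q<\infty$. Let $\mu=w1_\Sigma\,dx$ be $q$-homogeneous, with $w$ positive and continuous on $\Sigma\setminus\{0\}$. Then \eqref{eq:CBM} holds for all pseudo-cones in $\Sigma$ if and only if the function $v\mapsto\cm(\Sigma+v)^q$ is convex on $\Sigma$.
\end{thm}

Thus it suffices to test translates of the cone itself. The condition amounts to an explicit integral inequality for $w$, which is strictly weaker than condition (3) of Theorem \ref{thm:main}; see Remark \ref{rem:example}.

\subsection{Non-Homogeneous Measures}

For $q\le1$, the non-homogeneous $\sigma$-finite examples of $q$-CC measures given in \cite{MR} are built from homogeneous ones, by operations such as translation and summation. We give a direct criterion instead. Consider measures of the form
\begin{equation}\label{eq:polar}
\mu(X)=\int\!\!\int_0^\infty 1_X(r\theta)\,\varphi_\theta(r)\,dr\,d\eta(\theta),
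\end{equation}
where $\eta$ is a $\sigma$-finite measure on $S^{n-1}$ and $\varphi_\theta(r)\in[0,\infty)$ is jointly measurable.

\begin{thm}\label{thm:rays}
Let $-\infty<q\le1$ and $\kappa:=q/(1-q)\in(-1,\infty]$. Assume that each $\varphi=\varphi_\theta$ satisfies
\begin{equation}\label{eq:kappa}
\varphi(\la x+(1-\la)y)\le M_\kappa(\varphi(x),\varphi(y))\qquad\forall x,y>0\quad\forall\la\in(0,1),
\end{equation}
and is of one of the following two types:
\begin{enumerate}
\item[(a)] non-increasing and non-integrable at the origin;
\item[(b)] non-decreasing, not identically zero, and with $\varphi(0+)=0$ if $q<1$.
\end{enumerate}
Then $\mu$ is $q$-CC.

Conversely, if a measure is $q$-CC for some $q\le1$ and is finite outside every neighborhood of the origin, then on $\R^n\setminus\{0\}$ it has the form \eqref{eq:polar} with all $\varphi_\theta$ non-increasing.
\end{thm}

Theorem \ref{thm:MR} is the case $\varphi_\theta(r)=r^{1/\kappa}$. When $q<0$, we only ask that $\varphi^\kappa$ be concave rather than linear, and when $0<q<1$ that it be convex. When $q=1$, \eqref{eq:kappa} follows from monotonicity. The theorem therefore characterizes the $1$-CC measures among those which are finite away from the origin and infinite on almost every ray.

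When $q=0$, the theorem covers the log-convex densities of \cite[Theorem 1.4]{MR}. For these one can hope for a bound which is sharp for all values of $\cm(A)$ and $\cm(B)$. Let $K$ be a bounded open convex set containing the origin. Let $\varphi$ be non-integrable at the origin and integrable at infinity, and set $\Phi(t):=\int_t^\infty\varphi$. Take $\varphi_\theta=\varphi$ in \eqref{eq:polar}, with $\eta$ now a probability measure on $\partial K$, so that $\cm(tK)=\Phi(t)$. The assertion that pairs of dilates of $K$ are extremal then reads
\begin{equation}\label{eq:Ehr}
\cm(\la A+(1-\la)B)\le\Phi\big(\la\,\Phi^{-1}(\cm(A))+(1-\la)\,\Phi^{-1}(\cm(B))\big)
\end{equation}
for $\la\in(0,1)$ and $\cm(A),\cm(B)\in(0,\infty)$. This is a complemented analogue of Ehrhard's Gaussian inequality \cite{Eh}.

\begin{thm}\label{thm:Ehr}
Fix $n\geq 1$, $K$ and $\varphi$ as above, with $\varphi$ positive and $C^1$. The following are equivalent:
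\begin{enumerate}
\item \eqref{eq:Ehr} holds for every $\eta$ and all Borel sets $A,B$.
\item \eqref{eq:Ehr} holds for every absolutely continuous $\eta$ and all convex sets $A,B$.
\item $\varphi'<0$ and $-\varphi/\varphi'$ is concave.
\end{enumerate}
\end{thm}

For $\varphi(t)=t^{1/q-1}$ with $q<0$, \eqref{eq:Ehr} is \eqref{eq:CBM}. Other admissible profiles are $t^{-b}e^{-t^\alpha}$, with $b\ge1$ and $0<\alpha\le1$, and $1/(e^t-1)$. Milman and Rotem obtained a sharp bound for $\cm(A+tK)$ for all non-increasing log-convex $\varphi$, generalizing an isoperimetric theorem of Howe \cite{Ho}. They also noted that for $\varphi=1/(e^t-1)$, the summand $K$ in that bound cannot be replaced by a general set \cite[Section 5.1]{MR}. For convex combinations, Theorem \ref{thm:Ehr} allows both sets to be arbitrary. Condition (3) is familiar from the criterion of Hardy, Littlewood and P\'olya for convexity of quasi-arithmetic means \cite[Section 3.16]{HLP}, and our proof of its necessity is essentially their computation. Complemented inequalities for radially decreasing densities have also been announced by Yepes Nicol\'as, partly in joint work with Zvavitch \cite{YN}.

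\begin{rem}
We do not obtain a description of the entire class of $q$-CC measures. In particular, for $q>1$ and one fixed cone, the cases of non-convex sets and of dimension $n\ge3$ remain open.
\end{rem}

Theorem \ref{thm:main} and its corollary are proved in Sections \ref{sec:suff} and \ref{sec:nec}, Theorem \ref{thm:plane} in Section \ref{sec:plane}, and Theorems \ref{thm:rays} and \ref{thm:Ehr} in Section \ref{sec:nonhom}.

\section{Homogeneous and Concave Densities}\label{sec:suff}

Throughout Sections \ref{sec:suff}--\ref{sec:plane} we write $N:=1/q$, and $0<N<1$ unless stated otherwise. For a $q$-homogeneous measure, \eqref{eq:CBM} is equivalent by scaling to
\begin{equation}\label{eq:additive}
\cm(A+B)^q\le\cm(A)^q+\cm(B)^q .
\end{equation}

We write $|X|$ for Lebesgue measure and use two classical facts. The first is the one-dimensional Brunn--Minkowski inequality: if $X,Y,Z\subset\R$ are non-empty and measurable and $Z\supset\la X+(1-\la)Y$, then $|Z|\ge\la|X|+(1-\la)|Y|$. The second is:

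\begin{thm}[Borell \cite{Bo}, Brascamp--Lieb \cite{BL}]\label{thm:BBL}
Let $-1/d\le p<0$, and let $f,g,h:\R^d\to[0,\infty)$ be integrable. If $h(\la x+(1-\la)y)\ge M_p(f(x),g(y))$ whenever $f(x)g(y)>0$, then $\int h\ge\min(\int f,\int g)$.
\end{thm}

\subsection{A linear inequality}

Let $L\subset\{x_n\ge0\}$ be a compact convex set with interior points which contains the origin. Let $w:=\norm{\cdot}_L^{N-n}$ and $\mu:=w\,dx$. For $t>0$ define
\[
f_A(t):=\int_{\R^{n-1}}1_A(x',t)\,w(x',t)\,dx',
\]
where integration over $\R^0$ means evaluation. Since $w\le C|x|^{N-n}$ and $n-N>n-1$, the function $m:=f_{\R^n}$ is finite. Homogeneity gives $f_{rA}(t)=r^{N-1}f_A(t/r)$, and in particular $m(t)=ct^{N-1}$ with $c>0$. The sets $\{m>y\}$, $y>0$, thus have finite length, and by Fubini's theorem
\begin{equation}\label{eq:cake}
\cm(A)=\int_0^\infty(m-f_A)\,dt=\int_0^\infty\big(|\{m>y\}|-|\{f_A>y\}|\big)\,dy .
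\end{equation}

\begin{lem}\label{lem:linear}
If $A,B$ are Borel and $\sup f_A=\sup f_B=1$, then
\[
\cm(\la A+(1-\la)B)\le\la\,\cm(A)+(1-\la)\,\cm(B).
\]
\end{lem}

\begin{proof}
Put $S:=\la A+(1-\la)B$ and $p:=1/(N-n)$. The function $w^p$ is convex, and $p>-1/(n-1)$ when $n\geq 2$. Theorem \ref{thm:BBL}, applied to the sections at heights $s$ and $t$, gives
\[
f_S(\la s+(1-\la)t)\ge\min(f_A(s),f_B(t))\qquad\forall s,t>0 .
\]
For $n=1$ this follows from the monotonicity of $w$. If $0<y<1$, the sets $\{f_A>y\}$ and $\{f_B>y\}$ are both non-empty, so that
\[
|\{f_S>y\}|\ge\la|\{f_A>y\}|+(1-\la)|\{f_B>y\}| .
\]
If $y\ge1$, the same inequality holds because its right-hand side is zero. Now apply \eqref{eq:cake}.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem \ref{thm:main}, $(3)\Rightarrow(1)$]
The measure $\mu|_\Sigma$ is either zero or of the same form as $\mu$, with $L\cap\Sigma$ in place of $L$. Intersecting $A$ and $B$ with $F$ does not change $\cm(A)$ and $\cm(B)$, and only shrinks $A+B$. It therefore suffices to prove \eqref{eq:additive} when $\Sigma=F=\R^n$. Write $w=\norm{\cdot}_L^{N-n}$.

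Suppose first that $0\in\operatorname{int}L$, so that $w\ge c|x|^{N-n}$. If $z\notin A+B$, then every $x$ satisfies $x\notin A$ or $z-x\notin B$, and hence
\[
\cm(A)+\cm(B)\ge\int\min(w(x),w(z-x))\,dx=\infty .
\]
This is excluded, so $A+B=\R^n$ and there is nothing to prove.

Otherwise we may assume that $L\subset\{x_n\ge0\}$. Since $\mu(\{x_n\le\eps\})=c\eps^N/N\to0$, it is enough to treat sets $A,B\subset\{x_n>\eps\}$. Then $\sup f_A$ and $\sup f_B$ are finite, and they are positive because $\mu(A)=\mu(B)=\infty$. Choose $\alpha,\beta>0$ with $\sup f_{A/\alpha}=\sup f_{B/\beta}=1$, and put $\la:=\alpha/(\alpha+\beta)$. By Lemma \ref{lem:linear} and H\"older's inequality,
\begin{align*}
\cm(A+B)&=(\alpha+\beta)^N\,\cm\Big(\la\frac A\alpha+(1-\la)\frac B\beta\Big)\\
&\le\la^{1-N}\cm(A)+(1-\la)^{1-N}\cm(B)\le\big(\cm(A)^{1/N}+\cm(B)^{1/N}\big)^N. \qedhere
\end{align*}
\end{proof}

\begin{rem}
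The first case shows that any homogeneous density which is bounded below on the whole sphere is $q$-CC for a trivial reason. This is why Theorem \ref{thm:main} has to involve restrictions to cones.
\end{rem}

\section{Necessity of Concavity}\label{sec:nec}

The implication $(1)\Rightarrow(2)$ of Theorem \ref{thm:main} is obvious. To prove $(2)\Rightarrow(3)$, we test \eqref{eq:CBM} on translates of a wedge. This leads to a question about measures on the line.

\subsection{Unimodality in dimension $1$}

Let $\sigma$ be a finite Borel measure on $\R$. Call $\alpha\in\R$ \emph{admissible} if $\int|s-\alpha|^{-N}d\sigma(s)<\infty$. Since $N<1$, almost every $\alpha$ is admissible by Fubini's theorem. For admissible $\alpha<\beta$ define
\begin{equation}\label{eq:W}
W(t)=W_{\alpha,\beta}(t):=\int_{(\alpha,\beta)}\max\Big(\frac{t-\alpha}{s-\alpha},\frac{\beta-t}{\beta-s}\Big)^N d\sigma(s),\qquad t\in(\alpha,\beta).
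\end{equation}

\begin{lem}\label{lem:unimodal}
Assume that $W_{\alpha,\beta}^{1/N}$ is convex for all admissible $\alpha<\beta$. If $I_1,I_2,I_3$ are disjoint compact intervals of equal positive length, listed from left to right, then
\[
\sigma(I_2)\ge\min(\sigma(I_1),\sigma(I_3)).
\]
\end{lem}

\begin{proof}
Let $g$ be the density of the absolutely continuous part of $\sigma$. Fix admissible $\alpha<\beta$ with $\sigma((\alpha,\beta))>0$. Write $a:=t-\alpha$, $b:=\beta-t$ and
\[
P(t):=a^{N-1}\int_{(\alpha,t]}(s-\alpha)^{-N}d\sigma(s),\qquad Q(t):=b^{N-1}\int_{(t,\beta)}(\beta-s)^{-N}d\sigma(s).
\]
Then $W=aP+bQ$, and by dominated convergence the right derivative of $W$ is $N(P-Q)$. At almost every $t$,
\[
P'=\frac{g-(1-N)P}{a},\qquad Q'=-\frac{g-(1-N)Q}{b}.
\]
By assumption $W^{1/N-1}(P-Q)$ is non-decreasing. Differentiating, we find that almost everywhere
\[
0\le W(P'-Q')+(1-N)(P-Q)^2=\frac{a+b}{ab}\Big((aP+bQ)\,g-(1-N)(a+b)PQ\Big).
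\]
Consequently
\begin{equation}\label{eq:harmonic}
g\ge(1-N)\frac{(a+b)PQ}{aP+bQ}\ge(1-N)\min(P,Q)\qquad\text{a.e. on }(\alpha,\beta).
\end{equation}

Now write $I_1=[x_0,x]$ and $I_3=[y,y_0]$, and let $c>0$ satisfy $c|I_1|<\min(\sigma(I_1),\sigma(I_3))$. It suffices to show that $\ell:=\operatorname{ess\,inf}_{(x,y)}g$ exceeds $c$.

We first choose $\alpha$ and $\beta$. The function $s\mapsto\sigma([x_0,s))-c(s-x_0)$ is lower semi-continuous, so it attains a non-positive minimum over $I_1$ at some $\alpha_0$. Hence $\sigma([\alpha_0,s])-c(s-\alpha_0)$ is non-negative for $s\in[\alpha_0,x]$, and for $s=x$ it is at least $\delta:=\sigma(I_1)-c|I_1|>0$. For $\alpha<\alpha_0$ the kernel $(s-\alpha)^{-N}$ is decreasing, so integration by parts on $[\alpha_0,x]$ gives
\[
D_1:=\int_{(\alpha,x]}(s-\alpha)^{-N}(d\sigma-c\,ds)\ge\delta\,(x-\alpha)^{-N}-\frac{c\,(\alpha_0-\alpha)^{1-N}}{1-N}.
\]
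We may therefore fix an admissible $\alpha<x$ with $D_1>0$. Symmetrically, we fix an admissible $\beta>y$ with $D_2:=\int_{[y,\beta)}(\beta-s)^{-N}(d\sigma-c\,ds)>0$.

Suppose that $\ell\le c$. Since $d\sigma\ge\ell\,ds$ on $(x,y)$, every $t\in(x,y)$ satisfies
\[
(1-N)P(t)-\ell=(1-N)\,a^{N-1}\int_{(\alpha,t]}(s-\alpha)^{-N}(d\sigma-\ell\,ds)\ge(1-N)(\beta-\alpha)^{N-1}D_1 .
\]
The same holds with $Q$ and $D_2$ in place of $P$ and $D_1$. By \eqref{eq:harmonic}, $g-\ell$ is then essentially bounded below on $(x,y)$ by a positive constant. This contradicts the definition of $\ell$.
\end{proof}

\subsection{Characterization in dimension $n$}

\begin{proof}[Proof of Theorem \ref{thm:main}, $(2)\Rightarrow(3)$]
We may assume that the support of $\mu$ spans $\R^n$. Homogeneity and local finiteness give $\mu(\{0\})=0$. If $n=1$, then $\mu$ is a multiple of $|x|^{N-1}dx$ on each half-line and (3) holds. So let $n\ge2$.

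\emph{Step 1: comparison along a segment.} Let $x,y$ be linearly independent. Choose linear coordinates $(r,\tau,\xi)\in\R\times\R\times\R^{n-2}$ in which $x=(1,0,0)$ and $y=(1,1,0)$. For $\eps>0$ put
\[
\Gamma:=\{-r\le\tau\le2r,\ |\xi|_\infty\le\eps r\}.
\]
By homogeneity, the image of $\mu|_\Gamma$ under the map $(r,\tau,\xi)\mapsto(r,\tau/r)$ is $Nr^{N-1}dr\otimes\sigma$, for a finite measure $\sigma$ on $[-1,2]$. For admissible $\alpha<\beta$ and $t\in(\alpha,\beta)$, consider
\[
\Sigma:=\Gamma\cap\{\alpha r\le\tau\le\beta r\},\qquad A_t:=\Sigma\cap\{\tau-\alpha r\ge t-\alpha,\ \beta r-\tau\ge\beta-t\}.
\]
The cone $\Sigma$ is pointed and polyhedral, and $\mu(\Sigma\setminus A_t)=W_{\alpha,\beta}(t)$. Moreover $\la A_t+(1-\la)A_{t'}\subset A_{\la t+(1-\la)t'}$. Thus (2) implies that $W_{\alpha,\beta}^{1/N}$ is convex, and Lemma \ref{lem:unimodal} applies to $\sigma$. Setting
\[
U_\eps(t):=\{|r-1|\le\eps,\ |\tau/r-t|\le\eps,\ |\xi|_\infty\le\eps r\},
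\]
we conclude that for $t\in(0,1)$ and all small $\eps$,
\begin{equation}\label{eq:U}
\mu(U_\eps(t))\ge\min\big(\mu(U_\eps(0)),\mu(U_\eps(1))\big).
\end{equation}
The volume of $U_\eps(t)$ does not depend on $t$, and $U_\eps(t)$ lies between two balls centered at $(1-t)x+ty$ whose radii are comparable to $\eps$.

\emph{Step 2: differentiation.} Let $\Omega$ be the set of $z\ne0$ for which there is a number $w(z)$ such that $|\mu-w(z)\mathrm{Leb}|(B(z,\rho))=o(\rho^n)$ as $\rho\to0$. Let $Z$ be the set of $z\ne0$ with $\rho^{-n}\mu(B(z,\rho))\to\infty$, and put $w:=\infty$ on $Z$. By the differentiation theorem for measures, $\Omega$ has full Lebesgue measure, $w$ is the density of the absolutely continuous part of $\mu$, and the singular part is concentrated on $Z$. Both sets are invariant under dilations, and $w$ is homogeneous of degree $N-n$.

Let $x,y\in\Omega\cup Z$ be linearly independent, and let $z$ lie on the open segment between them. Letting $\eps\to0$ in \eqref{eq:U} shows that
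\begin{equation}\label{eq:qc}
z\in\Omega\ \Rightarrow\ w(z)\ge\min(w(x),w(y)),\qquad\text{and}\qquad x,y\in Z\ \Rightarrow\ z\in Z .
\end{equation}
Hence $Z\cup\{0\}$ is a convex cone of Lebesgue measure zero, and lies in a hyperplane through the origin. As $\mu$ is not concentrated on such a hyperplane, its absolutely continuous part is non-zero. By homogeneity, $X:=\{z\in\Omega\,;\,w(z)>1\}$ has positive Lebesgue measure.

\emph{Step 3: convexity.} Let $X^*$ be the set of Lebesgue density points of $X$; it differs from $X$ by a null-set. Take $x,y\in X^*$, possibly equal, and $z=\la x+(1-\la)y$. For every $z'\ne0$ sufficiently close to $z$, the set of $x'\in X$ with $y':=(z'-\la x')/(1-\la)\in X$ has positive measure. We may pick $x'$ off the line $\R z'$, and then $x',y'$ are linearly independent. By \eqref{eq:qc}, almost every point near $z$ belongs to $X$. Thus $X^*$ is open and convex.

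Let $L$ be the closure of $X^*$. Since $tX\subset X$ for $0<t<1$, we have $0\in L$. By homogeneity, $w=\norm{\cdot}_L^{N-n}$ almost everywhere.

\emph{Step 4: compactness and absolute continuity.} If $L$ were unbounded, there would be a unit vector $e$ with $\norm{e}_L=0$, and so $\norm{se+z}_L\le\norm{z}_L$ for all $s>0$ and all $z$. Every ball of radius $\rho$ centered on the segment $[e,2e]$ would then have measure at least $\int_{B(0,\rho)}w=c\rho^N$, with $c>0$. For small $\rho$ there are at least $1/(3\rho)$ disjoint such balls. Since $\rho^{N-1}\to\infty$, this contradicts local finiteness. So $L$ is compact.

Finally, if $x\in Z$, then \eqref{eq:qc} shows that $(sx+X)/2\subset X$ up to a null-set, for every $s>0$. This is impossible because $L$ is bounded. Hence $Z=\emptyset$ and $\mu=w\,dx$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The case $q\le1$ is Theorem \ref{thm:MR}, so let $0\le N<1$ and $\mu:=w1_\Sigma\,dx$. Suppose that $\mu$ is not locally finite; when $N=0$ this is the case unless $\mu=0$. By homogeneity, every neighborhood of the origin has infinite measure, so any $B$ with $\cm(B)<\infty$ contains points $b_j\to0$. The set $\la A+(1-\la)B$ contains all the translates $\la A+(1-\la)b_j$. By continuity of translations in $L^1_{loc}$, it contains $\la A$ up to a Lebesgue null-set. Therefore
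\[
\cm(\la A+(1-\la)B)\le\la^N\cm(A)\le M_q(\cm(A),\cm(B)).
\]
Thus only the cones on which $w$ is locally integrable impose a condition, and Theorem \ref{thm:main} applies to each of them.
\end{proof}

\section{A Single Planar Cone}\label{sec:plane}

In this section we prove Theorem \ref{thm:plane}. Necessity follows by applying \eqref{eq:CBM} to translates of $\Sigma$. For sufficiency, choose linear coordinates in which $\Sigma=[0,\infty)^2$, and set
\[
V(v):=\cm(\Sigma+v),\qquad G:=V^q .
\]
Since $w$ is comparable to $(x+y)^{N-2}$, the function $V$ is finite, and so is $\cm(A)$ for every pseudo-cone $A$. The partial derivative $\partial_1V(v)=\int_{v_2}^\infty w(v_1,s)\,ds$ is positive and continuous on $\Sigma\setminus\{0\}$, and likewise $\partial_2V$. Hence $G$ is $C^1$ on $\Sigma\setminus\{0\}$. It is homogeneous of degree one, and we assume that it is convex.

\subsection{A mixture representation}

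Fix $z\in\Sigma\setminus\{0\}$, and rescale the axes so that $\nabla G(z)=(1,1)$. With $\ell(x,y):=x+y$, we then have $G\ge\ell$, with equality at $z$. Let $\mu_0$ have density $N(1-N)\ell^{N-2}$ on $\Sigma$, so that $\cm_0(\Sigma+v)=\ell(v)^N$. For $a,b\ge0$ define $T_{a,b}:\Sigma\to\Sigma$ by
\[
T_{a,b}(x,y):=\big(\min(x,y/b),\ \min(y,x/a)\big),
\]
where division by zero gives $+\infty$. This map fixes every point of the cone $J_{a,b}:=\Sigma\cap\{x\ge ay,\ y\ge bx\}$. The push-forward $\mu_{a,b}$ of $\mu_0$ under $T_{a,b}$ is $q$-homogeneous, and
\begin{equation}\label{eq:Vab}
\cm_{a,b}(\Sigma+v)=\big(\max(v_1,av_2)+\max(v_2,bv_1)\big)^N .
\end{equation}

\begin{lem}\label{lem:mixture}
There is a random pair $(a,b)$ such that $\mu=\E\,\mu_{a,b}$, and $J_{a,b}$ is almost surely a neighborhood of $z$ in $\Sigma$.
\end{lem}

\begin{proof}
Let $t_*:=z_1/z_2\in[0,\infty]$, and for $0\le t<t_*$ put
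\[
R(t):=\frac{\partial_1V(t,1)}{N(1+t)^{N-1}}=\Big(\frac{G(t,1)}{1+t}\Big)^{N-1}\partial_1G(t,1).
\]
The second factor is non-decreasing by convexity. So is the first, because on the segment $\{\ell=1\}$ the convex function $G$ is minimal in the direction of $z$. Moreover, $R$ is positive and continuous, and $R(t)\to1$ as $t\uparrow t_*$. Let $a\in[0,t_*)$ have distribution function $R$, with $a:=0$ if $t_*=0$. Define $b$ in the same way with the axes interchanged. The assertion about $J_{a,b}$ is then clear.

For $0<t<t_*$ we have $bt\le1$, so \eqref{eq:Vab} gives
\begin{align*}
\E\,\cm_{a,b}(\Sigma+(t,1))&=\E\,(1+\max(t,a))^N\\
&=(1+t)^N+\int_t^{t_*}N(1+s)^{N-1}(1-R(s))\,ds=V(t,1).
\end{align*}
The last equality uses that $V(s,1)-(1+s)^N\to0$ as $s\uparrow t_*$. When $t_*=\infty$, this holds because $G(s,1)=s+1+o(1)$.

By symmetry, homogeneity and continuity, $\E\,\cm_{a,b}(\Sigma+v)=V(v)$ for all $v\in(0,\infty)^2$. By inclusion--exclusion, $\mu$ and $\E\,\mu_{a,b}$ agree on half-open rectangles in the open quadrant. Neither measure charges the axes, so they coincide.
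\end{proof}

\begin{lem}\label{lem:ab}
Let $A,B$ be pseudo-cones and $S:=\la A+(1-\la)B$. Then:
\begin{enumerate}
\item $\cm_{a,b}(S)\le M_q(\cm_{a,b}(A),\cm_{a,b}(B))$.
\item If $\min_A\ell=\min_B\ell$, and both minima are attained at points of $J_{a,b}$, then $\cm_{a,b}(S)\le\la\,\cm_{a,b}(A)+(1-\la)\,\cm_{a,b}(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $T=T_{a,b}$. Its coordinates are concave and $S+\Sigma=S$, so
\[
T^{-1}S\supset\la\,T^{-1}A+(1-\la)\,T^{-1}B .
\]
The first assertion follows from Theorem \ref{thm:main} applied to $\mu_0$.

For the second, let $r_0$ be the common minimum. In the coordinatewise order, $T$ is monotone and $Tv\le v$. Hence $T^{-1}A$ is contained in $A$ and is stable under addition of $\Sigma$. It also contains $A\cap J_{a,b}$. So it meets the line $\{\ell=r\}$ exactly when $r\ge r_0$, and the same is true of $T^{-1}B$. The density of $\mu_0$ is constant on each of these lines. Apply the one-dimensional Brunn--Minkowski inequality on each line, pass to complements in $\Sigma$, and integrate over $r$.
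\end{proof}

\subsection{The inequality for pseudo-cones}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $K_0,K_1$ be pseudo-cones, $K_s:=(1-s)K_0+sK_1$ and $\psi(s):=\cm(K_s)^q$. Each $K_s$ is closed, since $\Sigma$ is pointed. Fix $s\in(0,1)$, let $z$ minimize $G$ over $K_s$, and apply Lemma \ref{lem:mixture} at $z$. As $\ell$ is the differential of $G$ at $z$, this point also minimizes $\ell$ over $K_s$. Write $z=(1-s)z^0+sz^1$ with $z^i\in K_i$. Then $z^t:=(1-t)z^0+tz^1$ minimizes $\ell$ over $K_t$ for every $t\in[0,1]$.

For small $\eps>0$ put
\[
r_\pm:=\frac{\ell(z^{s\pm\eps})}{\ell(z)}=1+O(\eps),\qquad A:=\frac{K_{s+\eps}}{r_+},\qquad B:=\frac{K_{s-\eps}}{r_-},\qquad\la:=\frac{r_+}2 .
\]
Since $r_++r_-=2$, we have $K_s=\la A+(1-\la)B$. Also $\min_A\ell=\min_B\ell$.

A pseudo-cone $K$ satisfies $tK\subset K$ for $t\ge1$. Hence $A$ and $B$ both lie between $(1+C\eps)K_s$ and $(1-C\eps)K_s$. It follows that $\psi$ is continuous at $s$, and that $\cm_{a,b}(A)$ and $\cm_{a,b}(B)$ both equal $(1+O(\eps))\,\cm_{a,b}(K_s)$, uniformly in $(a,b)$. In addition, $\cm_{a,b}(K_s)\le\cm_{a,b}(\Sigma+z)=\ell(z)^N$ almost surely. Lemma \ref{lem:ab}(1) and Taylor's formula therefore give
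\[
\cm_{a,b}(K_s)\le\la\,\cm_{a,b}(A)+(1-\la)\,\cm_{a,b}(B)+C'\eps^2,
\]
with $C'$ independent of $a,b$ and $\eps$. By Lemma \ref{lem:ab}(2), the error term may be omitted if both points $z^{s\pm\eps}$ lie in $J_{a,b}$. The probability of this event tends to $1$ as $\eps\to0$. Taking expectations,
\[
\cm(K_s)\le\la\,\cm(A)+(1-\la)\,\cm(B)+o(\eps^2).
\]
Raising this to the power $q>1$, and using Jensen's inequality and homogeneity, we obtain
\[
\psi(s)\le\tfrac12\big(\psi(s+\eps)+\psi(s-\eps)\big)+o(\eps^2).
\]

A continuous function with this property at every point is convex. Indeed, for $\delta>0$, the function $\psi(s)+\delta s^2$ minus an affine function cannot have a local maximum in $(0,1)$. It remains to consider the endpoints. For $v\in K_1$ we have $K_s\supset K_0+sv$, and $\cm(K_0+sv)\downarrow\cm(K_0)$ as $s\downarrow0$. So $\psi(0+)\le\psi(0)$, and similarly $\psi(1-)\le\psi(1)$. Thus $\psi$ is convex on $[0,1]$, which is \eqref{eq:CBM}.
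\end{proof}

\begin{rem}\label{rem:example}
Let $g(t):=w(t,1-t)/N$ and $d\sigma=g\,dt$ on $[0,1]$. Then $V(t,1-t)$ is the function $W_{0,1}(t)$ of \eqref{eq:W}, which is now $C^2$. The computation in Lemma \ref{lem:unimodal} shows that $G$ is convex if and only if the first inequality in \eqref{eq:harmonic} holds on $(0,1)$, with $\alpha=0$ and $\beta=1$.

For $w=|x|^{N-2}$ this inequality holds by Theorem \ref{thm:main}. It is strict near $t=1/2$, because $g$ has a strict maximum at $1/2$, while $(1-N)P$ and $(1-N)Q$ are averages of $g$. Add to $g$ a uniformly small continuous function, supported in a short interval around $1/2$ and orthogonal to $t^{-N}$ and $(1-t)^{-N}$. This does not change $P$ and $Q$ outside the interval, so the inequality persists. If the perturbation oscillates rapidly enough, $g$ is no longer unimodal and condition (3) of Theorem \ref{thm:main} fails.
\end{rem}

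\section{Non-Homogeneous Measures}\label{sec:nonhom}

As in \cite{MR}, we argue on each ray separately. The one-dimensional inequalities below are affine in the measures of the sets, so they can be integrated directly.

\subsection{Inequalities in dimension $1$}

Let $\nu=\varphi(r)\,dr$ on $(0,\infty)$, where $\varphi$ is of type (a) or (b). Let $A,B\subset(0,\infty)$ be Borel. Denote by $C,D,E$ the complements in $(0,\infty)$ of $A$, $B$ and $\la A+(1-\la)B$, and assume that $\nu(C),\nu(D)<\infty$. For $X\subset(0,\infty)$, $x\in[0,\infty]$ and $s>0$, define
\[
\begin{array}{lll}
m_X(x):=|X\cap(0,x)|,&\quad\xi(s):=\sup\{r\,;\,\varphi(r)>s\}&\quad\text{in case (a)},\\[2pt]
m_X(x):=|X\cap(x,\infty)|,&\quad\xi(s):=\inf\{r\,;\,\varphi(r)>s\}&\quad\text{in case (b)}.
\end{array}
\]
In both cases
\begin{equation}\label{eq:layer}
\nu(X)=\int_0^\infty m_X(\xi(s))\,ds .
\end{equation}

\begin{lem}\label{lem:count}
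For all $x,y\in[0,\infty]$ we have $m_E(\la x+(1-\la)y)\le\la\,m_C(x)+(1-\la)\,m_D(y)$.
\end{lem}

\begin{proof}
By passing to limits, we may assume that $x,y\in(0,\infty)$. In case (a), the sets $A\cap(0,x)$ and $B\cap(0,y)$ are non-empty, since $\varphi$ is not integrable at the origin. Apply the one-dimensional Brunn--Minkowski inequality to them and pass to complements. In case (b), do the same with $A\cap(x,T)$ and $B\cap(y,T)$, which are non-empty for large $T$, and let $T\to\infty$.
\end{proof}

\begin{prop}\label{prop:uv}
Let $\varphi$ be as in Theorem \ref{thm:rays}. Let $u,v>0$ satisfy $M_\kappa(1/u,1/v)=1$, with $u=v=1$ if $q=1$. Then
\[
\nu(E)\le\la u\,\nu(C)+(1-\la)v\,\nu(D).
\]
\end{prop}

\begin{proof}
By \eqref{eq:kappa}, $\la\{\varphi\le s/u\}+(1-\la)\{\varphi\le s/v\}\subset\{\varphi\le s\}$. In case (a) this gives
\[
\xi(s)\le\la\,\xi(s/u)+(1-\la)\,\xi(s/v);
\]
if one of the two sets is empty, the right-hand side is infinite. In case (b) the reverse inequality holds: it is trivial when $q=1$, and otherwise both sets are non-empty since $\varphi(0+)=0$. In either case, the monotonicity of $m_E$ and Lemma \ref{lem:count} yield
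\[
m_E(\xi(s))\le\la\,m_C(\xi(s/u))+(1-\la)\,m_D(\xi(s/v)).
\]
Integrate over $s$ and use \eqref{eq:layer}.
\end{proof}

\begin{prop}\label{prop:tangent}
Let $\varphi$ satisfy condition (3) of Theorem \ref{thm:Ehr}. Then for all $x_0,y_0>0$, with $z_0:=\la x_0+(1-\la)y_0$,
\[
\frac{\nu(E)-\Phi(z_0)}{\varphi(z_0)}\le\la\,\frac{\nu(C)-\Phi(x_0)}{\varphi(x_0)}+(1-\la)\,\frac{\nu(D)-\Phi(y_0)}{\varphi(y_0)} .
\]
\end{prop}

\begin{proof}
The function $\varphi$ is a decreasing bijection of $(0,\infty)$, so it is of type (a) and $\xi=\varphi^{-1}$. For $s>0$ put
\[
x(s):=\xi(s\varphi(x_0)),\quad y(s):=\xi(s\varphi(y_0)),\quad\zeta(s):=\xi(s\varphi(z_0)),\quad z:=\la x+(1-\la)y .
\]
With $\gamma:=-\varphi/\varphi'$, we have $-sx'=\gamma(x)$ and $-sy'=\gamma(y)$. Concavity of $\gamma$ gives $-sz'\le\gamma(z)$, which says that $\varphi(z(s))/s$ is non-increasing. Since $z(1)=z_0$, it follows that $z\le\zeta$ on $(0,1]$ and $z\ge\zeta$ on $[1,\infty)$. The function $m_E$ is non-decreasing and $1$-Lipschitz, so by Lemma \ref{lem:count},
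\[
m_E(\zeta(s))\le\la\,m_C(x(s))+(1-\la)\,m_D(y(s))+1_{\{s<1\}}\,(\zeta(s)-z(s)).
\]
We integrate this over $s>0$. By \eqref{eq:layer}, applied to $C$ and to $(x_0,\infty)$,
\[
\int_0^\infty m_C(x(s))\,ds=\frac{\nu(C)}{\varphi(x_0)},\qquad\int_0^1(x(s)-x_0)\,ds=\frac{\Phi(x_0)}{\varphi(x_0)},
\]
and similarly for $y$ and $\zeta$. The assertion follows on writing $\zeta-z=(\zeta-z_0)-\la(x-x_0)-(1-\la)(y-y_0)$.
\end{proof}

\subsection{Inequalities in dimension $n$}

For $A\subset\R^n$ write $A_\theta:=\{r>0\,;\,r\theta\in A\}$, and note that
\[
(\la A+(1-\la)B)_\theta\supset\la A_\theta+(1-\la)B_\theta .
\]
If $\cm(A),\cm(B)<\infty$, then the preceding propositions apply to $A_\theta$ and $B_\theta$ for $\eta$-almost every $\theta$.

\begin{proof}[Proof of the first part of Theorem \ref{thm:rays}]
Take $a>\cm(A)$ and $b>\cm(B)$. Put $m:=M_q(a,b)$, $u:=(m/a)^{1-q}$ and $v:=(m/b)^{1-q}$. These satisfy the assumption of Proposition \ref{prop:uv}. Integrating its conclusion with respect to $\eta$ gives
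\[
\cm(\la A+(1-\la)B)\le\la ua+(1-\la)vb=m .
\]
Let $a\downarrow\cm(A)$ and $b\downarrow\cm(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ehr}, $(3)\Rightarrow(1)$]
Apply Proposition \ref{prop:tangent} on each ray, with $x_0:=\Phi^{-1}(\cm(A))$ and $y_0:=\Phi^{-1}(\cm(B))$. As $\eta$ is a probability measure, the right-hand side integrates to zero. Hence $\cm(\la A+(1-\la)B)\le\Phi(z_0)$, which is \eqref{eq:Ehr}.
\end{proof}

\subsection{Converse statements}

\begin{proof}[Proof of the second part of Theorem \ref{thm:rays}]
Since $M_q\le M_1$, the measure $\mu$ is $1$-CC. Let $\Gamma$ be a closed convex cone, and for $t,\delta>0$ put $A_t:=(\Gamma\cap B(0,t))+B(0,\delta)$, the balls being closed. For $0<s<t$ and $m:=(s+t)/2$ we have $A_m=(A_s+A_t)/2$. Thus \eqref{eq:CBM} with $q=1$ reads
\[
\mu(A_t\setminus A_m)\le\mu(A_m\setminus A_s).
\]
The nearest-point projection onto $\Gamma$ does not increase the Euclidean norm, so $A_t\setminus A_s\subset\{|x|>s\}$. The latter set has finite measure. Letting $\delta\to0$, dominated convergence gives
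\[
\mu(\Gamma\cap\{m<|x|\le t\})\le\mu(\Gamma\cap\{s<|x|\le m\}).
\]
In particular, this holds when $\Gamma$ is the cone over any small closed spherical cap.

Disintegrate $\mu$ on $\R^n\setminus\{0\}$ into measures $\mu_\theta$ on $(0,\infty)$, with respect to a finite measure $\eta$ on $S^{n-1}$. By Besicovitch's differentiation theorem, for $\eta$-almost every $\theta$ we have $\mu_\theta((m,t])\le\mu_\theta((s,m])$ for all rational $0<s<t$. The finite monotone function $t\mapsto\mu_\theta((t,\infty))$ is therefore convex. Hence $\mu_\theta$ has a non-increasing density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ehr}, $(1)\Rightarrow(2)\Rightarrow(3)$]
Only the second implication requires proof. Choose a linear functional $\ell$ and points $\theta_1,\theta_2\in\partial K$ with $\ell(\theta_1)>0>\ell(\theta_2)$. For $x_i,y_i>0$, apply \eqref{eq:Ehr} to the slabs
\[
A:=\{x_2\ell(\theta_2)<\ell<x_1\ell(\theta_1)\},\qquad B:=\{y_2\ell(\theta_2)<\ell<y_1\ell(\theta_1)\}.
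\]
Let $\eta$ give mass $1/2$ to each of two shrinking neighborhoods of $\theta_1$ and $\theta_2$. Then $\cm(A)\to\frac12(\Phi(x_1)+\Phi(x_2))$, and similarly for the other two slabs. In the limit, \eqref{eq:Ehr} says that the function
\[
(a,b)\mapsto\Phi\big(\la\Phi^{-1}(a)+(1-\la)\Phi^{-1}(b)\big)
\]
is midpoint concave on $(0,\infty)^2$. Being differentiable, it is concave and lies below its tangent planes. In other words, for all $x_0,y_0>0$ and $z_0=\la x_0+(1-\la)y_0$, the $C^2$ function
\[
(x,y)\mapsto\frac{\Phi(\la x+(1-\la)y)}{\varphi(z_0)}-\la\frac{\Phi(x)}{\varphi(x_0)}-(1-\la)\frac{\Phi(y)}{\varphi(y_0)}
\]
is maximal at $(x_0,y_0)$. With $k:=-\varphi'/\varphi$, non-positivity of its Hessian at that point means that
\[
k(z_0)\,(\la h_1+(1-\la)h_2)^2\le\la\,k(x_0)\,h_1^2+(1-\la)\,k(y_0)\,h_2^2\qquad\forall h_1,h_2\in\R .
\]
Taking $x_0=y_0$ and $h_1\neq h_2$ shows that $k\ge0$. If $k(x_0)=0$, then taking $h_2=0$ and varying $y_0$ and $\la$ shows that $k\equiv0$, contrary to the integrability of $\varphi$ at infinity. So $k>0$. Finally, the choice $h_1=1/k(x_0)$ and $h_2=1/k(y_0)$ gives
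\[
\frac{\la}{k(x_0)}+\frac{1-\la}{k(y_0)}\le\frac1{k(z_0)},
\]
which is the concavity of $-\varphi/\varphi'$.
\end{proof}

\end{document}
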